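\documentclass[pra,twocolumn,amssymb]{revtex4}
\usepackage{amsmath}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Sharp limits on geometric mass acquisition: \\
an extremal mass theorem for the helicity bands}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By applying the Poincar\'e inequality on the sphere of momentum directions,
we prove a comparison theorem for every spin-orbit coupling that is linear
in momentum, with any number of bands and any anisotropy. It shows that the
known mass enhancements from $m_0$ to $2m_0$ (Rashba) and $3m_0$ (Weyl) are
the largest direction-averaged ones possible for couplings in $D=2$ and $3$
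directions. For a singlet bound state with contact attraction, we determine
the exact range of the mean mass at every binding energy $E_b$. Its upper
end is attained only by copies of the spin-$1/2$ Rashba or Weyl coupling,
and lies below $2Dm_0$. An individual principal mass can diverge as
$E_b\to0$, but no faster than $E_b^{-1/2}$, and this exponent is optimal.
As a further application, we show that the direction-averaged mean-field
superfluid fraction exceeds $1/D$ at zero temperature.
\end{abstract}

\maketitle

\textit{Introduction.}
A coupling between the momentum of a particle and its internal state splits
a free dispersion into helicity bands, whose eigenstates vary with the
direction of motion. The most familiar cases are the spin-$1/2$ Rashba and
Weyl spin-orbit couplings (SOCs), but they are special members of a large
family. Synthetic SOCs in cold gases can be
anisotropic~\cite{huang16,wu16}, laser schemes have been proposed for
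higher spins~\cite{juzeliunas10}, and crystals can host multifold band
crossings~\cite{bradlyn16}. In all of these systems, the quantum
metric~\cite{provost80} of the bands contributes to the inertia of a
particle. Iskin~\cite{iskin19} showed that it raises the direction-averaged
mass at the band minimum from $m_0$ to $Dm_0$, with $D=2$ for the Rashba
and $D=3$ for the Weyl SOC, and observed that the two-body mass tends to
$2Dm_0$ at weak binding.

Here we ask how much mass \emph{any} linear SOC can generate, and answer
with an \textit{extremal mass theorem}. First we compare a general SOC with
a mixture of Rashba or Weyl SOCs. The two have the same density of states,
but the mixture always has the smaller velocity response, or an equal one.
Then we show that $Dm_0$ is a universal bound on the mean band mass, and
that the Rashba and Weyl two-body masses are the optimal upper bounds at
every binding energy. As an illustration, we solve the Weyl problem for
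arbitrary spin. Finally, we bound the individual principal masses, allow
for several interacting channels, and turn to the superfluid density.

The spin-$1/2$ Rashba and Weyl pair masses are known from
Refs.~\cite{yu11,hu11,he12a,he12b,shenoy12a}, and their geometric content
from Ref.~\cite{iskin18a}. Takei \textit{et al.}~\cite{takei12} treated the
anisotropic Rashba-Dresselhaus case. Closest in spirit to our work,
Vyasanakere and Shenoy~\cite{shenoy12a} argued, with numerical support for
axially symmetric spin-$1/2$ couplings at resonance, that the pair is
heavier than $2m_0$ and heaviest for the Weyl SOC. They compared geometric
means of the principal masses at fixed scattering length, whereas we
compare the average of Ref.~\cite{iskin19} at fixed binding energy.
For lattices, the pair mass has been related to the quantum metric of flat
and dispersive bands~\cite{torma18,iskin22,huhtinen22}, and Keskiner and
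Iskin~\cite{keskiner26} recently gave an exact formula that includes the
geometry of the pair itself. These formulas evaluate the mass of a given
model, and the associated topological bounds concern flat bands. We are not
aware of an earlier bound that holds over all linear SOCs.

\textit{Helicity bands of a general linear SOC.}
Setting $\hbar=m_0=1$ except in the final results, we consider
\begin{equation}
H_\bk=\frac{k^2}{2}+\sum_{i=1}^D k_iA_i,
\label{eqn:H}
\end{equation}
where the $A_i$ are arbitrary Hermitian $N\times N$ matrices, not all zero.
Space has $d$ dimensions, with $(d,D)=(2,2)$, $(3,2)$ or $(3,3)$. We write
$\bk=(r\bn,k_\parallel)$, where $\bn$ is a unit vector in the $D$ coupled
directions and $k_\parallel$ is absent if $d=D$. The motion along
$k_\parallel$ is free, so all tensors and gradients below refer to the
coupled directions.

Let $\lambda_a(\bn)$ be the eigenvalues of $A_\bn=\sum_in_iA_i$. The
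helicity bands are $\ve_a=k^2/2+r\lambda_a(\bn)$, and their eigenstates
$|a\rangle$ depend on $\bn$ only. We define the SOC strength as
$\alpha=\max_{a,\bn}|\lambda_a(\bn)|$. Since $A_{-\bn}=-A_\bn$, the band
minimum is at $-\alpha^2/2$. A superscript $\lambda$ refers to the
\textit{reference model} $A_i=\lambda\sigma_i$, i.e., to the Rashba
($D=2$) or Weyl ($D=3$) SOC with bands $\ve_\pm=k^2/2\pm\lambda r$.

The responses of interest are built from
\begin{align}
\Q_{ij}[f]&=\int_\bk\mathrm{Re}\Tr
\big[\partial_if(H_\bk)^\dagger\,\partial_jf(H_\bk)\big]
\nonumber\\
&=\int_\bk\sum_{ab}
\left|\frac{f(\ve_a)-f(\ve_b)}{\ve_a-\ve_b}\right|^2
\mathrm{Re}\,(v^i_{ab}v^j_{ba}).
\label{eqn:Q}
\end{align}
Here $f$ is a smooth, possibly complex function for which the integrals
converge, $\int_\bk=\int d^dk/(2\pi)^d$, $\partial_i=\partial/\partial k_i$,
and $v^i_{ab}=\langle a|\partial_iH_\bk|b\rangle$. The quotient means
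$f'(\ve_a)$ when $\ve_a=\ve_b$, so degeneracies are allowed. The terms with
$a=b$ are the intra-band ones. For non-degenerate bands, the remaining
terms are $|f(\ve_a)-f(\ve_b)|^2g^{ij}_{ab}$, where
$g^{ij}_{ab}=\mathrm{Re}\,\langle\partial_ia|b\rangle\langle b|\partial_ja\rangle$
is the band-resolved quantum metric. We write $\Q=\sum_i\Q_{ii}$ and
$\|X\|^2=\Tr X^\dagger X$.

\textit{Comparison theorem for multi-band Hamiltonians.}
Let $\langle\cdots\rangle_\bn$ be the average over directions, and define a
positive measure $\nu$ on $[0,\alpha]$ by
$\int d\nu(\lambda)\chi(\lambda)
=\frac12\langle\sum_a\chi(|\lambda_a(\bn)|)\rangle_\bn$.
The spectrum of $A_\bn$ changes sign with $\bn$, so every function $\chi$
obeys
\begin{equation}
\Big\langle\sum_a\chi(\lambda_a)\Big\rangle_\bn
=\int d\nu(\lambda)\,[\chi(\lambda)+\chi(-\lambda)].
\label{eqn:nu}
\end{equation}
Thus, any band sum that depends only on $\ve_a$ and
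$\partial_r\ve_a=r+\lambda_a$ is the $\nu$ integral of its reference value.

Now put $F=f(H_\bk)$ and split the integrand of $\Q$ into
$\|\partial_rF\|^2+\|\nabla_\bn F\|^2/r^2$, where $\nabla_\bn$ is the
gradient on the unit sphere. The eigenstates do not depend on $r$, so
$\|\partial_rF\|^2=\sum_a|\partial_rf(\ve_a)|^2$ is covered by
Eq.~(\ref{eqn:nu}).

For the angular part, we expand each entry of $F$ in spherical harmonics at
fixed $r$ and $k_\parallel$. A harmonic of degree $L$ has the Laplace
eigenvalue $L(L+D-2)$, which is at least $D-1$ for odd $L$. Dropping the
even harmonics gives the Poincar\'e inequality
\begin{equation*}
\langle\|\nabla_\bn F\|^2\rangle_\bn
\ge(D-1)\langle\|F_{\rm odd}\|^2\rangle_\bn .
\end{equation*}
The key point is that
$F_{\rm odd}=[f(k^2/2+rA_\bn)-f(k^2/2-rA_\bn)]/2$ is a function of the
single matrix $A_\bn$. Its norm depends on the eigenvalues alone, and
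Eq.~(\ref{eqn:nu}) gives
$\langle\|F_{\rm odd}\|^2\rangle_\bn
=\frac12\int d\nu\,|f(\ve_+)-f(\ve_-)|^2$.

If $A_\bn^2=\lambda^2\Id$ for all $\bn$, then $F$ contains only the degrees
$L=0$ and $1$, and nothing is lost in the inequality. In particular, the
reference model has
\begin{equation}
\Q^\lambda[f]=\int_\bk\Big[\sum_{s=\pm}|\partial_rf(\ve_s)|^2
+\frac{D-1}{2r^2}|f(\ve_+)-f(\ve_-)|^2\Big],
\label{eqn:Qref}
\end{equation}
where $(D-1)/(2r^2)$ is the trace of its total quantum metric. Adding the
radial and angular parts, we obtain the comparison theorem
\begin{equation}
\Q[f]\ge\int d\nu(\lambda)\,\Q^\lambda[f].
\label{eqn:comp}
\end{equation}
The left side involves all of the eigenstates, while the right side is
fixed by the spectrum.

\textit{Mean band mass of a single particle.}
Let $\varphi(\ve)$ be a smooth, positive and decreasing occupation that is
$O(\ve^{-2})$ at large $\ve$, and let $\rho=\int_\bk\sum_a\varphi(\ve_a)$ be
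the density. We define the mean band mass by
$D\rho/\bar m=-\int_\bk\sum_a\varphi'(\ve_a)|\nabla\ve_a|^2$.
After an integration by parts, $1/\bar m$ is the inverse band mass averaged
over directions and occupied states, which is the average motivated by
transport theory in Ref.~\cite{iskin19}.

Since $\partial_r^2\ve_a=1$, each band satisfies
\begin{align}
-\int_0^\infty\!dr\,r^{D-1}&\varphi'(\ve_a)(\partial_r\ve_a)^2
=\int_0^\infty\!dr\,r^{D-1}\varphi(\ve_a)
\nonumber\\
&+(D-1)\int_0^\infty\!dr\,r^{D-2}\varphi(\ve_a)\partial_r\ve_a
\label{eqn:ray}
\end{align}
along every ray. With $\varphi_1(\ve)=\int_\ve^\infty\varphi>0$, the last
integral equals $\varphi_1(k_\parallel^2/2)$ for $D=2$ and
$\int_0^\infty dr\,\varphi_1(\ve_a)$ for $D=3$. Both are positive, so
\begin{equation}
-\int_\bk\sum_a\varphi'(\ve_a)(\partial_r\ve_a)^2>\rho,
\qquad \bar m<Dm_0 .
\label{eqn:one}
\end{equation}
For the reference model with $\varphi=e^{-2t\ve}$, the last term of
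Eq.~(\ref{eqn:ray}) is negligible as $t\to\infty$, and $\bar m\to Dm_0$.
Hence the value found in Ref.~\cite{iskin19} is the supremum over all
linear SOCs and all such occupations.

\textit{Extremal mass theorem for two-body bound states.}
From here on we assume time-reversal symmetry, $UA_i^*U^\dagger=-A_i$, where
the unitary matrix $U$ is antisymmetric for fermions and symmetric for
bosons. We write the spin wave function of two particles with momenta
$\pm\bk+\bq/2$ as the matrix $\Psi_\bk U$. The free Hamiltonian then acts
as $H_+\Psi_\bk+\Psi_\bk H_-$, with $H_\pm=H_{\bk\pm\bq/2}$, and the singlet
is $\Psi\propto\Id$. We take a contact attraction of strength $g$ in the
singlet channel. This is the only contact channel of spin-$1/2$ fermions.

A bound state with energy $E<-\alpha^2$ has
$\Psi_\bk=\int_0^\infty dt\,e^{Et}G_+\Phi G_-$, where $G_\pm=e^{-tH_\pm}$
and $\Phi\propto\Id$. Its energy $E_\bq$ solves
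$\Tr\Pi_{E,\bq}[\Id]=N\gamma$, where
\begin{equation*}
\Pi_{E,\bq}[\Phi]=\int_0^\infty\!dt\int_\bk
\big(e^{Et}G_+\Phi G_--e^{-t(k^2+1)}\Phi\big)
\end{equation*}
and $\gamma=1/g-\int_\bk(k^2+1)^{-1}$ is the renormalized inverse coupling.
The trace is analytic in $E$ and $\bq$ and increases with $E$. We label the
interaction by the binding energy $E_b>0$, with $E_0=-\alpha^2-E_b$, and
define the mass tensor by
$E_\bq=E_0+\bq\cdot\mathbb{M}^{-1}\bq/2+\cdots$.

Let $Z(t)=\int_\bk\Tr e^{-2tH_\bk}$. A shift of $\bk$ gives
$\int_\bk\Tr G_+G_-=Z-\frac12\int_\bk\|G_+-G_-\|^2$. Expanding the
bound-state equation to second order in $\bq$, we find
\begin{align}
\mathbb{M}^{-1}_{ij}
&=\frac1\Nn\int_0^\infty dt\,e^{E_0t}\Q_{ij}[e^{-t\ve}]
\label{eqn:M}\\
&=\frac1\Nn\int_\bk\sum_{ab}
\frac{\mathrm{Re}\,(v^i_{ab}v^j_{ba})}{2\xi_a\xi_b(\xi_a+\xi_b)},
\label{eqn:Mk}
\end{align}
where $\xi_a=\ve_a-E_0/2$ and
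$\Nn=\int_0^\infty dt\,te^{E_0t}Z=\int_\bk\sum_a(2\xi_a)^{-2}$.
The mean mass is $\bar M=D/\Tr\mathbb{M}^{-1}$.

A lower bound follows from the Golden-Thompson inequality
$\Tr e^Xe^Y\ge\Tr e^{X+Y}$ for Hermitian matrices~\cite{golden65}. It gives
$\Tr G_+G_-\ge e^{-tq^2/4}\Tr e^{-2tH_\bk}$, and therefore
$E_\bq\le E_0+q^2/4$ at small $\bq$. Every principal mass is thus at least
$2m_0$, with equality if the $A_i$ commute.

For the upper bound we need the reference model. Here
$Z^\lambda=2\int_\bk e^{-tk^2}\cosh y$ with $y=2t\lambda r$, and
Eqs.~(\ref{eqn:Qref}) and~(\ref{eqn:ray}) give
\begin{align*}
\Q^\lambda[e^{-t\ve}]&=\frac{Dt}{2}Z^\lambda\\
&-(D-1)\int_\bk\frac{e^{-tk^2}}{r^2}
\Big(\frac y2\sinh y-\cosh y+1\Big).
\end{align*}
The last bracket is $\sum_{j\ge1}(j-1)y^{2j}/(2j)!$. Using
$\int_\bk e^{-tk^2}r^{2j}=(4\pi t)^{-d/2}(D/2)_j\,t^{-j}$, where $(x)_j$ is
the rising factorial, we obtain
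\begin{align*}
Z^\lambda&=2(4\pi t)^{-d/2}\sum_{j\ge0}c_j(\lambda^2t)^j,\\
\Q^\lambda[e^{-t\ve}]&=t(4\pi t)^{-d/2}\sum_{j\ge0}b_jc_j(\lambda^2t)^j,
\end{align*}
with $c_j=(D/2)_j/[j!\,(1/2)_j]$ and
\begin{equation*}
b_0=D,\qquad b_j=1+\frac{D(D-1)}{D+2j-2}\quad(j\ge1).
\end{equation*}
The $t$ integrals then show that, at the energy $E_0$, the reference model
has $\Tr\mathbb{M}^{-1}=B(\lambda^2/|E_0|)/2$, where
\begin{equation*}
B(\eta)=\frac{\sum_jb_jw_j\eta^j}{\sum_jw_j\eta^j},
\qquad w_j=c_j\,\Gamma(j+2-d/2).
\end{equation*}
Note that $\eta B'(\eta)$ is the covariance of $j$ and $b_j$ under the
positive weights $w_j\eta^j$. Since $b_j$ is non-increasing and not
constant, $B$ decreases strictly on $[0,1)$. The sums are elementary:
\begin{equation*}
\frac{B(\eta)-1}{1-\eta}=
\begin{cases}
\dfrac{1+2\theta\tan\theta}{1+\theta\tan\theta},&d=D=2,\\[2mm]
1-\ln(1-\eta),&d=3,\ D=2,\\
6-4\sqrt{1-\eta},&d=D=3,
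\end{cases}
\end{equation*}
with $\sin^2\theta=\eta$. These are the known Rashba and Weyl
curves~\cite{yu11,hu11,he12a,he12b,shenoy12a}, which run from $B(0)=D$ to
$B(1^-)=1$.

We now apply Eq.~(\ref{eqn:comp}) to the numerator of Eq.~(\ref{eqn:M}),
and Eq.~(\ref{eqn:nu}) to its denominator, keeping $E_0$ fixed:
\begin{equation}
2\Tr\mathbb{M}^{-1}\ge
\frac{\int d\nu\,\Nn^\lambda B(\lambda^2/|E_0|)}{\int d\nu\,\Nn^\lambda}
\ge B\Big(\frac{\alpha^2}{|E_0|}\Big).
\label{eqn:chain}
\end{equation}
This proves our main result. \emph{For every time-reversal-symmetric linear
SOC of strength $\alpha$ and every $E_b>0$, the singlet bound state obeys}
\begin{equation}
2m_0\le\bar M\le\frac{2Dm_0}{B(\eta)}<2Dm_0,
\quad \eta=\frac{m_0\alpha^2}{m_0\alpha^2+E_b}.
\label{eqn:main}
\end{equation}

Equality in Eq.~(\ref{eqn:chain}) forces $\nu$ to be concentrated at
$\lambda=\alpha$. By continuity $A_\bn^2=\alpha^2\Id$ for all $\bn$, i.e.,
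\begin{equation*}
A_iA_j+A_jA_i=2\alpha^2\delta_{ij}\Id .
\end{equation*}
Conversely, these relations saturate both steps of Eq.~(\ref{eqn:chain}).
Their irreducible solutions are $\pm\alpha\sigma_i$, so \emph{the maximum
is attained precisely by direct sums of Rashba or Weyl SOCs of strength
$\alpha$}. Every value in between occurs as well. For $A_1=\alpha\sigma_1$
and $A_{i>1}=\beta\sigma_i$, the mean mass moves continuously from $2m_0$
to $2Dm_0/B(\eta)$ as $\beta$ goes from $0$ to $\alpha$ at fixed $E_b$.

As an illustration, we take the spin-$S$ Weyl SOC $A_i=\alpha S_i/S$. Its
eigenvalues are $\alpha\ell/S$ with $\ell=-S,\dots,S$. The metric connects
neighboring bands only, with
$\sum_ig^{ii}_{\ell,\ell+1}=C_\ell/(2k^2)$ and $C_\ell=(S-\ell)(S+\ell+1)$.
Combining opposite helicities extends the radial integrals in
Eq.~(\ref{eqn:M}) to the whole real line. Let
$u_\ell=(1-\eta\ell^2/S^2)^{-1/2}$. In units of $1/(8\pi\sqrt{|E_0|})$, band
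$\ell$ then adds $u_\ell^3$ to $\Nn$ and $u_\ell^3/2+u_\ell$ to
$\Nn\Tr\mathbb{M}^{-1}$. Each neighboring pair adds $2C_\ell\delta_\ell$ to
the latter, where $\delta_\ell=u_\ell+u_{\ell+1}-2u_{\ell+1/2}$. Thus,
\begin{equation}
\frac{6m_0}{\bar M}=1+
\frac{2\sum_\ell u_\ell+4\sum_{\ell<S}C_\ell\delta_\ell}
{\sum_\ell u_\ell^3}.
\end{equation}
This reduces to $B(\eta)$ for $S=1/2$. Since only $u_{\pm S}$ diverge as
$\eta\to1$, the weak-binding mass is $6m_0$ for every spin. At any $E_b>0$,
however, our theorem makes every $S>1/2$ pair strictly lighter than the
spin-$1/2$ one.

\textit{Growth of the principal masses.}
Having bounded the mean, we next ask how heavy a pair can be along a single
unit vector $\be$. Let
$v_a=\langle a|\be\cdot\nabla H_\bk|a\rangle
=r\,\be\cdot\bn+\langle a|A_\be|a\rangle$, and define
\begin{equation*}
I=t^2\!\int_\bk\sum_av_a^2e^{-2t\ve_a},\quad
K=\int_\bk(\be\cdot\bk)^2\sum_ae^{-2t\ve_a}.
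\end{equation*}
Here $I$ is the intra-band part of $\sum_{ij}e_i\Q_{ij}[e^{-t\ve}]e_j$, so
\begin{equation}
\be\cdot\mathbb{M}^{-1}\be\ge\frac1\Nn\int_0^\infty dt\,e^{E_0t}I(t).
\label{eqn:intra}
\end{equation}
We bound $I$ in two ways. First, an integration by parts gives
$Z=2t\int_\bk(\be\cdot\bk)\sum_av_ae^{-2t\ve_a}$, and the Cauchy-Schwarz
inequality gives $IK\ge Z^2/4$.

Second, fix $a$ and $\bn$, and let $\langle\cdots\rangle$ be the average
over $r>0$ with weight $r^{D-1}e^{-t(r^2+2\lambda_ar)}$. For
$W=2tr(r+\lambda_a)-D$, partial integration gives
$\langle\chi W\rangle=\langle r\chi'\rangle$ for any polynomial $\chi(r)$.
We use three choices of $\chi$.

(i) For $\chi=1$,
$2t\langle r^2\rangle=D-2t\lambda_a\langle r\rangle
\le D+t\alpha^2+t\langle r^2\rangle$. Hence
$t\langle r^2\rangle\le D+t\alpha^2$.

(ii) For $\chi=W$,
$\langle W^2\rangle=D+2t\langle r^2\rangle\le3D+2t\alpha^2$.

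(iii) For $\chi=r-\langle r\rangle$, the Cauchy-Schwarz inequality gives
$\langle r\rangle^2\le\langle W^2\rangle\mathrm{Var}(r)$.

Together they yield $\langle r^2\rangle\le P_t\mathrm{Var}(r)$, with
$P_t=1+3D+2t\alpha^2$. Since $v_a$ is affine in $r$, we have
$\langle v_a^2\rangle\ge(\be\cdot\bn)^2\mathrm{Var}(r)$, and therefore
$I\ge t^2K/P_t$. Combining the two bounds gives $I\ge tZ/(2\sqrt{P_t})$.

The right side of Eq.~(\ref{eqn:intra}) is thus at least the average of the
convex function $1/(2\sqrt{P_t})$ with the weight $te^{E_0t}Z$. This weight
is $te^{-E_bt}$ times the decreasing function $e^{-\alpha^2t}Z$, so the mean
of $t$ is at most $2/E_b$. By Jensen's inequality, \emph{every principal
mass satisfies}
\begin{equation}
M^P\le2m_0\sqrt{1+3D+\frac{4m_0\alpha^2}{E_b}} .
\label{eqn:principal}
\end{equation}

To see that the exponent is optimal, take $N=4$, a second set of Pauli
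matrices $\tau_i$, and
\begin{equation*}
A_1=\frac{\tau_3+\sigma_1}{2},\qquad A_{i>1}=\frac{\sigma_i}{\sqrt2},
\qquad U=i\tau_1\sigma_2 .
\end{equation*}
With $p^2=\sum_{i=2}^Dk_i^2$, the lowest band is
$\ve=(k^2-|k_1|-\sqrt{k_1^2+2p^2})/2$. It has $\alpha=1$ and exactly two
minima, at $k_1=\pm1$, where it is separated from the other bands. Near
them, with $x=|k_1|-1$,
\begin{equation*}
w\equiv2\ve+1=x^2+xp^2+p^4/2+k_\parallel^2+\cdots
\end{equation*}
is comparable to $x^2+p^4+k_\parallel^2$, and
$\partial_2\ve=k_2[1-(k_1^2+2p^2)^{-1/2}]=O(w^{3/4})$.

The region $w<s$ has a volume of order $s^\kappa$, where $\kappa=3/4$, $5/4$
and $1$ for $(d,D)=(2,2)$, $(3,2)$ and $(3,3)$. Hence $\Nn$ is at least of
order $E_b^{\kappa-2}$. In Eq.~(\ref{eqn:Mk}) for $\mathbb{M}^{-1}_{22}$,
the lowest intra-band term is $O[w^{3/2}/(w+E_b)^3]$ and the other terms
are $O[1/(w+E_b)]$. All of them are $O[(w+E_b)^{-3/2}]$, which integrates to
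$O(E_b^{\kappa-3/2})$ because $\kappa<3/2$. The rest of $\bk$ space adds
$O(1)$. Therefore $\mathbb{M}^{-1}_{22}=O(E_b^{1/2})$, and the largest
principal mass of this fixed SOC grows as $E_b^{-1/2}$.

\textit{Several interacting channels.}
When other channels interact, $\Phi$ can vary with $\bq$. This produces a
pair-geometric term~\cite{keskiner26} that can make the pair heavier. Let
the interacting channels form a space of matrices that contains $\Id$, and
let $\hat\gamma$ be the Hermitian inverse coupling on it. A bound state is
a zero mode of $\hat\gamma-\Pi_{E,\bq}$, projected on this space.

We make three assumptions. No channel is more attractive than the singlet,
i.e., $\hat\gamma\Id=\gamma\Id$ and $\hat\gamma\ge\gamma$. The pairing is
uniform, i.e., $\Pi_{E_0,\mathbf{0}}[\Id]=\gamma\Id$. Lastly, the resulting
zero mode is non-degenerate. For the spin-$S$ Weyl SOC, for instance,
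uniformity follows from Schur's lemma.

Uniform pairing and a shift of $\bk$ give the identity
\begin{align*}
&\Tr\Phi^\dagger(\gamma-\Pi_{E_0,\bq})[\Phi]\\
&\qquad=\frac12\int_0^\infty dt\,e^{E_0t}\int_\bk\|G_+\Phi-\Phi G_-\|^2 .
\end{align*}
For $\bq=q\be$, analytic perturbation theory gives a zero mode
$\Phi=\Id+qY+O(q^2)$, for which
$\Tr\Phi^\dagger(\hat\gamma-\Pi_{E_0,\bq})[\Phi]=(E_\bq-E_0)[\Nn+O(q)]$.
Using $\hat\gamma\ge\gamma$ and writing $G=e^{-tH_\bk}$, we find
\begin{equation*}
\be\cdot\mathbb{M}^{-1}\be\ge\frac1\Nn\int_0^\infty\!dt\,e^{E_0t}
\!\int_\bk\|\be\cdot\nabla G+[G,Y]\|^2 .
\end{equation*}
The commutator has no diagonal elements in the band basis. Thus,
Eq.~(\ref{eqn:intra}) remains valid, and so does Eq.~(\ref{eqn:principal}).
Moreover, Eq.~(\ref{eqn:one}) with $\varphi=e^{-2t\ve}$ shows that the sum
of $I$ over the $D$ axes exceeds $tZ/2$. The bound $\bar M<2Dm_0$ therefore
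holds with the pair geometry included.

\textit{Superfluid density.}
As a further application, we consider fermions with a singlet order
parameter $\Delta e^{2i\mathbf{p}\cdot\mathbf{x}}$, $\Delta>0$, in
mean-field theory at chemical potential $\mu$ and temperature $T$. The
free-energy density rises by $\mathbf{p}\cdot\rho_s\mathbf{p}/2$ at small
$\mathbf{p}$. The tensor $\rho_s$ is given by the known multi-band
expression~\cite{liang17,iskin18b}, which can be brought to the form of
Eq.~(\ref{eqn:Q}) as follows.

The Bogoliubov-de Gennes Hamiltonian has the diagonal blocks
$\pm(H_{\bk\pm\mathbf{p}}-\mu)$. Using $H_{\bk+\mathbf{p}}$ in both blocks
would only shift $\bk$ and cost no energy. The two choices share the
$O(p^2)$ perturbation, and their $O(p)$ perturbations are
$\mathbf{p}\cdot\nabla H_\bk$ and $\tau_3\,\mathbf{p}\cdot\nabla H_\bk$,
where the $\tau_i$ now act in Nambu space. The energy cost is therefore
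\begin{equation*}
\frac T4\sum_\omega\int_\bk\sum_{ab}|\mathbf{p}\cdot\mathbf{v}_{ab}|^2
\Tr(\mathcal{G}_a\mathcal{G}_b-\mathcal{G}_a\tau_3\mathcal{G}_b\tau_3),
\end{equation*}
where $\omega$ is a fermionic Matsubara frequency and
$\mathcal{G}_a^{-1}=i\omega-(\ve_a-\mu)\tau_3-\Delta\tau_1$. With
$\mathcal{E}_a^2=(\ve_a-\mu)^2+\Delta^2$, the trace equals
$4\Delta^2/[(\omega^2+\mathcal{E}_a^2)(\omega^2+\mathcal{E}_b^2)]$. Hence
\begin{equation*}
\rho_s^{ij}=2\Delta^2T\sum_\omega
\Q_{ij}\Big[\frac{1}{\ve-\mu-i\sqrt{\omega^2+\Delta^2}}\Big].
\end{equation*}
The density $\rho$ is a band sum of the occupation
$\varphi(\ve_a)=\frac12[1-(\ve_a-\mu)\tanh(\mathcal{E}_a/2T)/\mathcal{E}_a]$.
Equations~(\ref{eqn:nu}) and~(\ref{eqn:comp}) then give
\begin{equation}
\frac{\Tr\rho_s}{\rho}\ge\min_{0\le\lambda\le\alpha}
\frac{\Tr\rho_s^\lambda}{\rho^\lambda}
\label{eqn:sf}
\end{equation}
at equal $\mu$, $\Delta$ and $T$. Among all SOCs of strength at most
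$\alpha$, the smallest mean superfluid fraction thus belongs to a reference
model.

At $T=0$, the frequency integral turns the weight of $v^i_{ab}v^j_{ba}$ into
$\Delta^2/[\mathcal{E}_a\mathcal{E}_b(\mathcal{E}_a+\mathcal{E}_b)]$. This
equals $-\varphi'(\ve_a)$ for $a=b$, so Eq.~(\ref{eqn:one}) yields
\begin{equation}
\frac{\Tr\rho_s}{D\rho}>\frac1D
\end{equation}
at every density and interaction strength. The SOC is known to reduce
$\rho_s$ even at $T=0$~\cite{zhou12}, and this inequality limits the
reduction. The constant is optimal. In the dilute limit $\Delta\to0$ with
$\mu=E_0/2$, a comparison with Eq.~(\ref{eqn:Mk}) recovers the relation
$\rho_s/\rho\to2m_0\mathbb{M}^{-1}$ of Refs.~\cite{he12a,shenoy12b}, and for
the reference model this tends to $1/D$ as $E_b\to0$.

\textit{Conclusions.}
We have shown that the Rashba and Weyl SOCs are the extreme cases of
geometric mass acquisition among all linear SOCs. The mean band mass stays
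below $Dm_0$, and the mean mass of a singlet pair fills exactly the
interval from $2m_0$ to $2Dm_0/B(\eta)$. A single principal mass may grow as
$E_b^{-1/2}$, but no faster. The two-body results are exact for zero-range
interactions, while those for the superfluid density hold within mean-field
theory. With several interacting channels, we have proved the bound $2Dm_0$
and Eq.~(\ref{eqn:principal}) under the stated assumptions, but not the
finer bound $2Dm_0/B(\eta)$. Zeeman fields and finite-range interactions
lie outside the scope of our proofs.

\begin{thebibliography}{99}

\bibitem{huang16} L. Huang \textit{et al.},
Nat. Phys. \textbf{12}, 540 (2016).

\bibitem{wu16} Z. Wu \textit{et al.}, Science \textbf{354}, 83 (2016).

\bibitem{juzeliunas10} G. Juzeli\=unas, J. Ruseckas, and J. Dalibard,
Phys. Rev. A \textbf{81}, 053403 (2010).

\bibitem{bradlyn16} B. Bradlyn \textit{et al.},
Science \textbf{353}, aaf5037 (2016).

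\bibitem{provost80} J. P. Provost and G. Vallee,
Commun. Math. Phys. \textbf{76}, 289 (1980).

\bibitem{iskin19} M. Iskin,
``Geometric mass acquisition via quantum metric: an effective band mass
theorem for the helicity bands'', arXiv:1803.04176.

\bibitem{yu11} Z.-Q. Yu and H. Zhai,
Phys. Rev. Lett. \textbf{107}, 195305 (2011).

\bibitem{hu11} H. Hu, L. Jiang, X.-J. Liu, and H. Pu,
Phys. Rev. Lett. \textbf{107}, 195304 (2011).

\bibitem{he12a} L. He and X.-G. Huang,
Phys. Rev. Lett. \textbf{108}, 145302 (2012).

\bibitem{he12b} L. He and X.-G. Huang,
Phys. Rev. B \textbf{86}, 014511 (2012).

\bibitem{shenoy12a} J. P. Vyasanakere and V. B. Shenoy,
``Rashbons: properties and their significance'',
New J. Phys. \textbf{14}, 043041 (2012).

\bibitem{iskin18a} M. Iskin, Phys. Rev. A \textbf{97}, 033625 (2018).

\bibitem{takei12} S. Takei, C.-H. Lin, B. M. Anderson, and V. Galitski,
``Low-density molecular gas of tightly-bound Rashba-Dresselhaus
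fermions'', arXiv:1111.2340.

\bibitem{torma18} P. T\"orm\"a, L. Liang, and S. Peotta,
Phys. Rev. B \textbf{98}, 220511(R) (2018).

\bibitem{iskin22} M. Iskin, arXiv:2102.03530; arXiv:2109.06000.

\bibitem{huhtinen22} K.-E. Huhtinen, J. Herzog-Arbeitman, A. Chew,
B. A. Bernevig, and P. T\"orm\"a, Phys. Rev. B \textbf{106}, 014518 (2022).

\bibitem{keskiner26} M. A. Keskiner and M. Iskin,
``Superconductivity beyond band geometry: emergence of pair quantum
geometry'', arXiv:2606.06017.

\bibitem{golden65} S. Golden, Phys. Rev. \textbf{137}, B1127 (1965);
C. J. Thompson, J. Math. Phys. \textbf{6}, 1812 (1965).

\bibitem{liang17} L. Liang, T. I. Vanhala, S. Peotta, T. Siro, A. Harju,
and P. T\"orm\"a, Phys. Rev. B \textbf{95}, 024515 (2017).

\bibitem{iskin18b} M. Iskin, Phys. Rev. A \textbf{97}, 063625 (2018).

\bibitem{zhou12} K. Zhou and Z. Zhang,
Phys. Rev. Lett. \textbf{108}, 025301 (2012).

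\bibitem{shenoy12b} J. P. Vyasanakere and V. B. Shenoy,
Phys. Rev. A \textbf{86}, 053617 (2012).

\end{thebibliography}
\end{document}
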